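\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\bbz}{\mathbf{Z}}
\newcommand{\td}{\,\mathrm{d}}
\newcommand{\anorm}[1]{\|\widehat{#1}\|}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{A short proof of the Bloom--Green inverse Littlewood theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bloom and Green showed that a set $A$ of $N$ integers with
$\|\widehat{1_A}\|_1\leq K\log N$ has a subset of size $\gg N^{1-\delta}$ whose
normalised additive energy is $\gg(\delta/K)^2$. We prove this in about a page by
applying Jensen's formula to one explicit polynomial. No test function or outer
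function is needed. The argument gives explicit constants, and it also recovers their
lower bound for the constant in Littlewood's conjecture.
\end{abstract}
\maketitle

\section{Introduction}

Given a set $A$ of $N$ integers, write
\[
\widehat{1_A}(\theta)=\sum_{a\in A}e^{-2\pi ia\theta}
\qquad\text{and}\qquad
\anorm{1_A}_1=\int_0^1|\widehat{1_A}(\theta)|\td\theta .
\]
Konyagin \cite{Ko81} and McGehee, Pigno, and Smith \cite{MPS81} settled a conjecture of
Littlewood by proving that $\anorm{1_A}_1\gg\log N$. Arithmetic progressions attain this
order of magnitude, and the inverse problem asks how closely any other set attaining it
must resemble them.

Bloom and Green \cite{BG26} gave an answer in terms of additive energy. For a finite
non-empty set $B\subset\bbz$ put
\[
E(B)=\#\{(b_1,b_2,b_3,b_4)\in B^4: b_1+b_2=b_3+b_4\}
=\int_0^1|\widehat{1_B}(\theta)|^4\td\theta
\]
and $\omega[B]=E(B)/|B|^3$. We write $A_n$ for the set of the $n$ smallest elements of
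$A$, and call $A_1,\dots,A_N$ the \emph{initial segments} of $A$. The purpose of this
note is to give a simple proof of their main result \cite[Theorem 1.2]{BG26}, in the
following explicit form.

\begin{theorem}\label{th-struc}
Let $N\geq2$, $\delta\in(0,1]$ and $K>0$. Every set $A$ of $N$ integers with
$\anorm{1_A}_1\leq K\log N$ has an initial segment $A'$ such that
\[
|A'|\geq\lfloor N^{1-\delta}\rfloor
\qquad\text{and}\qquad
\omega[A']\geq\Big(\frac{\delta}{2\pi K}\Big)^2 .
\]
\end{theorem}

The original statement assumes that $N$ is large and $\delta\leq\frac12$, and concludes
that $|A'|\gg N^{1-\delta}$ and $\omega[A']\gg(\delta/K)^2$. It is therefore contained
in Theorem~\ref{th-struc}. In particular, the consequences for arithmetic progressions
in \cite[Corollaries 1.3 and 1.4]{BG26} follow exactly as they do there.

\subsection{Previous proofs and related results}
The work closest to ours is the following.
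\begin{itemize}
\item Bloom and Green use the test functions of \cite{MPS81}. For each member of a chain
of initial segments they exponentiate an analytic function with prescribed real part.
They combine these exponentials recursively into a bounded test function, estimate a
double sum of cross terms, and then tune the growth rate of the chain. We keep two ideas
from this argument. Initial segments interact well with one-sided Fourier series, as in
\cite{MPS81}, and the resulting error is measured by half of the additive energy, as in
\cite[Proposition 3.1]{BG26}.

\item In two recent preprints Alsalem \cite{Al26a,Al26b} shows that, under the
hypothesis of Theorem~\ref{th-struc}, $1_A$ agrees with a signed sum of
$O_{K,\eta}(1)$ indicators of progressions outside a set of size $N^\eta$, for any
$\eta>0$. This is qualitatively far stronger than Theorem~\ref{th-struc}. The proofs
are much longer and use Freiman's theorem, and the statements leave the dependence on
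$K$ unspecified.

\item The device of recovering $\|F\|_1$ from the integrals $\int\log(1+|F|^2/t^2)$,
which we use in Section~\ref{sec-lower}, appears in \cite[Proposition 2.3]{Al26a}, where
similar quantities are traced to Kleme\v{s}. Alsalem bounds these integrals from below
using the outer function of modulus $(1+|F|^2/t^2)^{-1/2}$, and so obtains a short proof
of Littlewood's conjecture \cite[Proposition 2.8]{Al26a}.

\item As input to a computer search, \cite[Section 3]{Al26b} derives from the same outer
function a lower bound for these integrals involving an arbitrary sequence of weights.
Taking the weights to be constant on an initial segment gives another route to our
Lemma~\ref{lem-poly}.
\end{itemize}
To our knowledge, two things here are new. One is the proof of Lemma~\ref{lem-poly},
which replaces the outer function by a polynomial that can simply be written down. The
other is Proposition~\ref{prop-lower}, a single inequality from which
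Theorem~\ref{th-struc} can be read off. There is no recursion, no chain of scales to
choose, and no range of parameters needing separate treatment.

\subsection{The constant in Littlewood's conjecture}
The second result of Bloom and Green \cite[Theorem 1.5]{BG26} is that
$\anorm{1_A}_1\geq(0.1709\ldots-o(1))\log N$. This also follows from our inequality,
with no numerical optimisation.

\begin{theorem}\label{th-const}
Every set $A$ of $N\geq1$ integers satisfies $\anorm{1_A}_1\geq c\log(N+1)$, where
$c=\sqrt6/(4\pi)=0.1949\ldots$.
\end{theorem}

This is not a record, since the optimal asymptotic constant $4/\pi^2$ is obtained in
\cite{Al26a,Al26b}.

The whole proof of Theorem~\ref{th-struc} is in Sections~\ref{sec-poly},
\ref{sec-lower} and~\ref{sec-struc}. Section~\ref{sec-const} proves
Theorem~\ref{th-const}, and Section~\ref{sec-comments} contains two comments.

\subsection*{Notation}
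We regard Fourier transforms as functions of $z=e^{-2\pi i\theta}$, so that
$\widehat{1_A}=\sum_{a\in A}z^a$ and $\overline z=z^{-1}$. An integral without limits is
the average over the circle $|z|=1$, and $\|\cdot\|_p$ is the corresponding $L^p$ norm.
Implied constants are absolute unless indicated by subscripts.

\section{An auxiliary polynomial}\label{sec-poly}

Our only input from complex analysis is that a polynomial $P$ with $P(0)\neq0$ satisfies
\begin{equation}\label{jensen}
\log|P(0)|\leq\int\log|P| .
\end{equation}
This is a consequence of Jensen's formula \cite[Theorem 15.18]{Ru87}: $P/P(0)$ is a
product of factors $1-\alpha z$, and $\int\log|1-\alpha z|=\log\max(1,|\alpha|)\geq0$.

\begin{lemma}\label{lem-poly}
Let $A\subset\bbz$ be finite, let $1\leq n\leq|A|$, and let $t\geq(E(A_n)/n)^{1/2}$.
Then
\[
\int\log\Big(1+\frac{|\widehat{1_A}|^2}{t^2}\Big)\geq\frac{n}{2t^2}.
\]
\end{lemma}

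\begin{proof}
Put
\[
F=\sum_{a\in A}z^a,\qquad G=\sum_{b\in A_n}z^b,\qquad
R=\sum_{\substack{a,b\in A_n\\ a<b}}z^{a-b}.
\]
The three terms of $|G|^2=n+R+\overline R$ are orthogonal, so
\begin{equation}\label{energy}
E(A_n)=n^2+2\|R\|_2^2 .
\end{equation}
Since $E(A_n)\leq nt^2$, it follows that $\|R\|_2^2\leq\frac12nt^2$ and $n\leq t^2$.

If $a\in A$, $b\in A_n$ and $a\leq b$, then $a\in A_n$. The terms of $F\overline G$ with
non-positive exponent therefore add up to $R+n$. Hence, with $T=\frac32t^2$,
\[
P=T-R+F\overline G
\]
is a polynomial in $z$ with constant term $T+n$. By the Cauchy--Schwarz inequality in
$\mathbf C^2$, at every point of the circle we have
\[
|P|^2\leq\Big(1+\frac{|F|^2}{t^2}\Big)W,
\qquad\text{where}\qquad W=|T-R|^2+t^2|G|^2 .
\]
As $R$ has no constant term,
\[
\int W=T^2+\|R\|_2^2+nt^2\leq T(T+n).
\]
Now use \eqref{jensen}, together with the bound $\int\log W\leq\log\int W$ given by the
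concavity of the logarithm. We obtain
\[
2\log(T+n)\leq\int\log|P|^2
\leq\int\log\Big(1+\frac{|F|^2}{t^2}\Big)+\log\big(T(T+n)\big).
\]
Thus the integral in the lemma is at least $\log(1+n/T)=\log(1+\frac23x)$, where
$x=n/t^2\in(0,1]$. By concavity this is at least $x\log\frac53\geq x/2$.
\end{proof}

\section{A lower bound for $\anorm{1_A}_1$ in terms of energies}\label{sec-lower}

Integrating Lemma~\ref{lem-poly} over $t$ gives the inequality behind both theorems.

\begin{proposition}\label{prop-lower}
Every set $A$ of $N\geq1$ integers satisfies
\[
\anorm{1_A}_1\geq\frac1{2\pi}\sum_{n=1}^N\frac1{n\,\omega[A_n]^{1/2}} .
\]
\end{proposition}

\begin{proof}
Let $t_n=n\,\omega[A_n]^{1/2}=(E(A_n)/n)^{1/2}$. For $t>0$ let $m(t)$ be the number of
indices $n$ with $t_n\leq t$. If there are any such indices, the largest is at least
$m(t)$, and Lemma~\ref{lem-poly} with this index gives
\[
\int\log\Big(1+\frac{|\widehat{1_A}|^2}{t^2}\Big)\geq\frac{m(t)}{2t^2}.
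\]
The same bound is trivial when $m(t)=0$. For $y\geq0$ we have
\begin{equation}\label{identity}
\int_0^\infty\log\Big(1+\frac{y^2}{t^2}\Big)\td t=\pi y,
\end{equation}
since for $y>0$ the integrand has the primitive $t\log(1+y^2/t^2)+2y\arctan(t/y)$.
All the integrands are non-negative, so we may exchange the order of integration to get
\[
\pi\anorm{1_A}_1\geq\int_0^\infty\frac{m(t)}{2t^2}\td t
=\sum_{n=1}^N\int_{t_n}^\infty\frac{\mathrm dt}{2t^2}
=\sum_{n=1}^N\frac1{2t_n}.\qedhere
\]
\end{proof}

\section{A constant for Littlewood's conjecture}\label{sec-const}

Littlewood's conjecture is immediate from Proposition~\ref{prop-lower}, because
$\omega[A_n]\leq1$. Following \cite[Lemma 4.1]{BG26}, we improve the constant by using
the classical fact that progressions maximise additive energy.

\begin{proof}[Proof of Theorem~\ref{th-const}]
Write $A=\{a_1<\dots<a_N\}$. The quantity $\|R\|_2^2$ in \eqref{energy} counts the
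solutions of $a_i-a_k=a_j-a_l<0$ with all indices at most $n$. Once $k$ and $l$ are
fixed, a solution is determined by $i<k$, and also by $j<l$. Hence
\[
E(A_n)\leq n^2+2\sum_{k,l=1}^n\big(\min(k,l)-1\big)=\frac{2n^3+n}3
\leq\frac23n^2(n+1).
\]
By the Cauchy--Schwarz inequality, $\int_n^{n+1}\mathrm dx/x\leq(n(n+1))^{-1/2}$.
Proposition~\ref{prop-lower} now gives
\[
\anorm{1_A}_1\geq\frac{\sqrt6}{4\pi}\sum_{n=1}^N\frac1{\sqrt{n(n+1)}}
\geq\frac{\sqrt6}{4\pi}\log(N+1).\qedhere
\]
\end{proof}

\section{The inverse theorem}\label{sec-struc}

\begin{proof}[Proof of Theorem~\ref{th-struc}]
Let $M=\lfloor N^{1-\delta}\rfloor$, and choose $A'$ among $A_M,\dots,A_N$ so that
$\omega[A']$ is maximal. Since $\sum_{n=M}^N1/n\geq\log(N/M)\geq\delta\log N$,
Proposition~\ref{prop-lower} gives
\[
K\log N\geq\anorm{1_A}_1\geq\frac{\delta\log N}{2\pi\,\omega[A']^{1/2}} .
\]
This rearranges to $\omega[A']\geq(\delta/2\pi K)^2$.
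\end{proof}

\begin{remark}
Proposition~\ref{prop-lower} shows more. The sum of $1/n$ over all $n\leq N$ with
$\omega[A_n]<(\delta/2\pi K)^2$ is at most $\delta\log N$. For small $\delta$, therefore,
most initial segments have large energy, in the sense of logarithmic density.
\end{remark}

\section{Comments on sharpness and general coefficients}\label{sec-comments}

The dependence on $K$ in Theorem~\ref{th-struc} cannot be improved as long as $A'$ is
required to be an initial segment. To see this, let $L\geq k\geq2$ and $q=2^{k+1}$, and
put
\[
S=\{1,2,4,\dots,2^{k-1}\},\qquad A=S+q\cdot\{0,\dots,L-1\},\qquad N=kL .
\]
The elements of $S$ are distinct modulo $q$, so the mean of $|\widehat{1_S}|$ over any
coset of $\frac1q\bbz/\bbz$ is at most $k^{1/2}$, by the Cauchy--Schwarz inequality and
Parseval's identity. The Fourier transform of $q\cdot\{0,\dots,L-1\}$ is constant on
these cosets and has $L^1$ norm $O(\log L)$. Thus $\anorm{1_A}_1\leq K\log N$ for some
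$K\ll k^{1/2}$. If $n\geq k$ then $A_n\subseteq S+q\cdot\{0,\dots,l-1\}$ with
$l=\lceil n/k\rceil\leq2n/k$. Hence $E(A_n)\leq E(S)l^3\leq2k^2l^3$, and so
$\omega[A_n]\leq16/k\ll K^{-2}$. This covers every $n\geq\lfloor N^{1/2}\rfloor$.

The same polynomial also proves the generalised Hardy inequality of \cite{MPS81}. Let
$F=\sum_{k=1}^Nc_kz^{a_k}$, with $a_1<\dots<a_N$ and non-zero complex $c_k$, and put
$\sigma_n=\sum_{k\leq n}|c_k|$. Take $G=\sum_{k\leq n}(c_k/|c_k|)z^{a_k}$, and let $R$
be the part of $F\overline G$ with negative exponents. Only $c_1,\dots,c_n$ contribute
to $R$, so $\|R\|_2\leq\sigma_n\|G\|_2=\sigma_nn^{1/2}$. Let $0<t\leq\sigma_n$ and
$T=2n\sigma_n$, and define $P$ and $W$ as in Lemma~\ref{lem-poly}. Then
$P(0)=T+\sigma_n$ and $\int W\leq T(T+\sigma_n)$, whence
\[
\int\log\Big(1+\frac{|F|^2}{t^2}\Big)\geq\log\Big(1+\frac1{2n}\Big)\geq\frac1{2n+1}.
\]
Integrating over $\sigma_{n-1}<t\leq\sigma_n$, summing over $n$ and using
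\eqref{identity}, we conclude that
\[
\sum_{n=1}^N\frac{|c_n|}{2n+1}\leq\pi\|F\|_1 .
\]

\end{document}
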